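\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Hinf}{H^{\infty}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
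\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Functional calculus on rough domains via the wave equation]{Functional calculus on weighted Sobolev spaces on rough domains via the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A60; Secondary: 35J25, 42B15, 46E35}
\keywords{Functional calculus, Laplace operator, weights, rough domains, finite speed of propagation}

\begin{abstract}
We give a short proof of the theorem of Lindemulder, Lorist, Roodenburg and Veraar that the Dirichlet and Neumann Laplacians on bounded $C^{1,\lambda}$-domains have a bounded $\Hinf$-calculus on Sobolev spaces weighted by powers of the distance to the boundary. The proof combines finite speed of propagation for the wave equation with Schauder estimates for harmonic functions. A single estimate covers both boundary conditions, all orders of smoothness and the description of the domain of the operator. It also gives a multiplier theorem of Mikhlin type, and it removes the large shift from the vector-valued results.
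\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the $\Hinf$-functional calculus for the Laplacian on a bounded domain $\OO\subseteq\RR^d$ of low regularity. Such a calculus is a basic tool for parabolic equations, because it leads to maximal regularity and to a description of fractional domains, see \cite{HNVW17,HNVW23}.

On a $C^2$-domain, the Dirichlet Laplacian on $L^p(\OO)$ has a bounded $\Hinf$-calculus and its domain lies in $W^{2,p}(\OO)$. On rougher domains the second derivatives of solutions need not be $p$-integrable. In Sobolev spaces of higher order, compatibility conditions appear even when the boundary is smooth. Both obstacles can be removed with the weights $w_\gamma(x):=\dist(x,\partial\OO)^\gamma$. Maximal regularity with these weights was proved in \cite{KK04} for $C^1$-domains and in \cite{KN09} for $C^{1,\lambda}$-domains. The $\Hinf$-calculus was obtained in \cite{LV20} on weighted Lebesgue spaces over $C^2$-domains, and in \cite{LLRV24} on weighted Sobolev spaces over the half-space. Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV25} then reached rough domains.

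Our aim is a simpler proof of the two main theorems of \cite{LLRV25}. We begin with Dirichlet boundary conditions. The function spaces are defined in Section \ref{sec:spaces}.

\begin{theorem}[$\Hinf$-calculus for the Dirichlet Laplacian]\label{thm:Dir}
Let $p\in(1,\infty)$, $k\in\NN_0$, $\lambda\in[0,1]$ and $(1-\lambda)p-1<\gamma<2p-1$. Let $\OO$ be a bounded $C^{1,\lambda}$-domain and $X$ a UMD Banach space. Then for every $\mu\geq0$ the operator
\[
\mu-\Delta\quad\text{on}\quad W^{k,p}(\OO,w_{\gamma+kp};X)\quad\text{with domain}\quad W^{k+2,p}_{\Dir}(\OO,w_{\gamma+kp};X)
\]
has a bounded $\Hinf$-calculus of angle zero.
\end{theorem}

For $X=\CC$ and $\gamma\neq p-1$ this is \cite[Theorem 1.1]{LLRV25}. It is remarked there that the description of the domain by traces fails for $\gamma=p-1$. With the trace as defined in Section \ref{sec:spaces}, our proof does not distinguish this value. This agrees with interpolation with change of measure: bounds for the second derivatives of the resolvent on both sides of $\gamma=p-1$ imply the bound at $\gamma=p-1$.

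The result for Neumann boundary conditions reads as follows.

\begin{theorem}[$\Hinf$-calculus for the Neumann Laplacian]\label{thm:Neu}
Let $p\in(1,\infty)$, $k\in\NN_0$, $j\in\{0,1\}$, $\lambda\in(0,1]$ and $(1-\lambda)p-1<\gamma<p-1$. Let $\OO$ be a bounded $C^{j+1,\lambda}$-domain and $X$ a UMD Banach space. Then for every $\mu>0$ the operator
\[
\mu-\Delta\quad\text{on}\quad W^{k+j,p}(\OO,w_{\gamma+kp};X)\quad\text{with domain}\quad W^{k+j+2,p}_{\Neu}(\OO,w_{\gamma+kp};X)
\]
has a bounded $\Hinf$-calculus of angle zero. On the corresponding spaces modulo constants, the same holds for every $\mu\geq0$.
\end{theorem}

Case (i) of \cite[Theorem 1.2]{LLRV25} is obtained by taking $j=0$ and replacing $\gamma$ by $\gamma-p$. Case (ii) is obtained by taking $j=1$ and replacing $k$ by $k-1$.

The proof in \cite{LLRV25}, which is the only one we know of, transfers the half-space theorems of \cite{LLRV24} to $\OO$. It constructs a regularised boundary chart for each boundary condition and identifies fractional domains by interpolation with boundary conditions. It then applies perturbation theorems for the $\Hinf$-calculus, localises, and compares spectra to remove a shift. None of these steps is needed here. The main features of our proof are the following.
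\begin{enumerate}[(i)]
\item Everything is deduced from one estimate, Theorem \ref{thm:mult}. If $A$ is the self-adjoint Dirichlet or Neumann Laplacian on $L^2(\OO)$ and $F$ is an even symbol of order $-2$, then $F(\sqrt A)$ gains two derivatives in the weighted scale. The domain, the spectrum, sectoriality and the calculus follow by choosing $F$.
\item The analytic input is classical: Mikhlin's theorem on $\RR^d$, boundary Schauder estimates for harmonic functions, and the inequalities of Hardy and Poincar\'e. Only Hardy's inequality involves a weight. We use no result from \cite{LLRV24,LLRV25,LV20}.
\item We obtain slightly more. All even Mikhlin symbols give bounded operators (Corollary \ref{cor:mult}). Moreover, $\mu=0$ is allowed for every UMD space, which answers the question in \cite[Remark 6.6(i)]{LLRV25}.
\end{enumerate}

The key step is to write $F(\sqrt A)$ as a sum of operators $T_n$ whose kernels vanish for $|x-y|>2^{-n}$. At a point whose distance to the boundary exceeds $2^{-n}$, the operator $T_n$ is exactly a convolution on $\RR^d$. The sum of these terms is controlled by Mikhlin's theorem on layers where the weight is essentially constant. The other terms are estimated by the absolute values of their kernels. The kernel bounds come from Schauder estimates, because a finite sum of eigenfunctions extends to a harmonic function on $\OO\times\RR$. The conditions on $\gamma$ are those under which two geometric series converge.

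The individual techniques are known. Kernel estimates through the wave equation are due to Cheeger, Gromov and Taylor \cite{CGT82}, see also \cite{Si04}. For the passage from estimates of the spectral function to multiplier theorems, see \cite{DOS02}. Adding a variable goes back to Agmon \cite{Ag62}. Harmonic extensions of sums of eigenfunctions are used in \cite{JL99}, and in \cite{OP13} they serve to prove Bernstein inequalities. Weighted estimates based on kernel bounds with boundary factors, and on a splitting into near and far parts, appear in \cite{DST08,KN09}. Closest in spirit is \cite{CLW25}, which extrapolates the $L^2$-calculus of the Dirichlet Laplacian on a cone to weighted Lebesgue spaces by heat kernel bounds and identifies the domain by a separate argument. The half-space theory has recently been extended in \cite{Ro26} to spaces with compatibility conditions, which we do not consider.

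\subsection*{Outline}
Section \ref{sec:prelim} states the classical results that we use. Section \ref{sec:spaces} introduces the weighted spaces and contains the estimate that determines the range of $\gamma$. The kernel bounds are proved in Section \ref{sec:kernels} and the multiplier theorem in Section \ref{sec:mult}. Theorems \ref{thm:Dir} and \ref{thm:Neu} are deduced in Section \ref{sec:calc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $r_n:=2^{-n}$ for $n\in\mathbb Z$ and $(t)_+:=\max\{t,0\}$. For a non-integer $\kappa>0$ we write $C^\kappa:=C^{\lfloor\kappa\rfloor,\kappa-\lfloor\kappa\rfloor}$, and $[\,\cdot\,]_{\beta,E}$ is the $\beta$-H\"older seminorm on a set $E$. The Fourier transform is $\widehat G(t)=\int e^{-\ii t\xi}G(\xi)\dd\xi$, and $\mathcal S$ is the Schwartz space. Implicit constants in $\lesssim$ and $\eqsim$ may depend on the domain, on $X$ and on fixed exponents and multi-indices, but not on points or scales.

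For $m\in\{0,-2\}$, let $S^m$ be the space of \emph{even} functions $F\in C^\infty(\RR)$ such that
\[
\|F\|_{m,N}:=\max_{0\leq n\leq N}\ \sup_{\xi\in\RR}\,(1+|\xi|)^{n-m}|F^{(n)}(\xi)|<\infty\qquad\text{for all }N\in\NN_0 .
\]

\subsection{Holomorphic functional calculus}
Let $\Sigma_\omega:=\{z\neq0:|\arg z|<\omega\}$. An injective closed operator $B$ with dense domain and range is \emph{sectorial of angle zero} if, for each $\omega\in(0,\pi)$, the operators $zR(z,B)=z(z-B)^{-1}$ exist and are uniformly bounded for $z\notin\overline{\Sigma_\omega}$. On a reflexive space, density of the domain follows from the resolvent bound \cite[Proposition 10.1.9]{HNVW17}.

Let $H^1(\Sigma_\omega)$ consist of the holomorphic $\varphi$ with $\sup_{|\vartheta|<\omega}\int_0^\infty|\varphi(e^{\ii\vartheta}t)|\frac{\dd t}{t}<\infty$. For such $\varphi$ one sets
\begin{equation}\label{eq:Dunford}
\varphi(B):=\frac1{2\pi\ii}\int_{\partial\Sigma_\vartheta}\varphi(z)R(z,B)\dd z,\qquad 0<\vartheta<\omega .
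\end{equation}
We say that $B$ has a \emph{bounded $\Hinf$-calculus of angle zero} if, for each $\omega\in(0,\pi)$, we have $\|\varphi(B)\|\leq C_\omega\|\varphi\|_{\Hinf(\Sigma_\omega)}$ for all bounded $\varphi\in H^1(\Sigma_\omega)$.

\subsection{The UMD property}
We use two facts about a UMD space $X\neq\{0\}$. It is reflexive, and Mikhlin's theorem holds \cite[Theorem 5.5.10]{HNVW16}: for $p\in(1,\infty)$, a scalar function $\mathfrak m\in C^d(\RR^d\setminus\{0\})$ is a Fourier multiplier on $L^p(\RR^d;X)$ of norm at most a constant times
\begin{equation}\label{eq:Mikhlin}
\max_{|\alpha|\leq d}\ \sup_{\xi\neq0}\,|\xi|^{|\alpha|}|\partial^\alpha\mathfrak m(\xi)|.
\end{equation}

\subsection{Domains}
A bounded $C^{\ell,\lambda}$-domain, $\ell\geq1$, is a bounded connected open set which near each boundary point is, after a rotation, the region above the graph of a $C^{\ell,\lambda}$-function. Here $C^{\ell,0}=C^\ell$. All our theorems are invariant under dilations, so we assume throughout that $\operatorname{diam}\OO\leq1$. We write $\delta(x):=\dist(x,\partial\OO)$, so that $w_\gamma=\delta^\gamma$.

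We need three standard properties of bounded Lipschitz domains. First, for $\beta>-1$,
\begin{equation}\label{eq:volume}
\int_{\OO\cap B(x,R)}\delta(y)^\beta\dd y\lesssim R^{d+\beta},\qquad x\in\OO,\ R\geq\delta(x).
\end{equation}
Second, there is an $L\geq8$, fixed from now on, such that Poincar\'e's inequality
\begin{equation}\label{eq:Poincare}
\inf_{c\in\CC}\int_{\OO\cap B(x,r)}|f-c|\dd y\lesssim r\int_{\OO\cap B(x,Lr)}|\nabla f|\dd y
\end{equation}
holds for $f\in W^{1,1}(\OO)$, $x\in\OO$ and $0<r\leq1$. Third, for $p\in(1,\infty)$ and $\beta>-1$, Hardy's inequality \cite[Section 8]{Ku85} states that
\begin{equation}\label{eq:Hardy}
\int_\OO|f|^p\delta^{\beta}\dd x\lesssim\int_\OO\big(|f|^p+|\nabla f|^p\big)\delta^{\beta+p}\dd x,\qquad f\in W^{1,p}_{\rm loc}(\OO).
\end{equation}

Any further smoothness of $\partial\OO$ enters only through the following classical estimate, for which we refer to \cite[Chapter 3]{Tr87}. For $\kappa>1$ see also \cite[Section 8.11]{GT01} and \cite[Theorem 1.1 with $a=0$]{TTV24}.

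\begin{proposition}[Boundary Schauder estimate]\label{prop:Schauder}
Let $\kappa\in(0,3)\setminus\{1,2\}$ and let $B_R^+$ be the upper half of the ball of radius $R$ centred at the origin. Let $M$ be a real, symmetric, uniformly elliptic matrix field on $\overline{B_1^+}$ which is continuous if $\kappa<1$ and of class $C^{\kappa-1}$ if $\kappa>1$. If $v\in W^{1,2}(B_1^+)$ is a weak solution of $\operatorname{div}(M\nabla v)=0$ with zero Dirichlet data, or zero conormal data, on the flat part of the boundary, then
\[
\|v\|_{C^\kappa(\overline{B^+_{1/2}})}\leq C\|v\|_{L^2(B_1^+)}.
\]
The constant depends only on the dimension, $\kappa$, the ellipticity constants and the modulus of continuity, respectively the $C^{\kappa-1}$-norm, of $M$.
\end{proposition}

We use it in the following form. Let $\OO$ be a bounded $C^{j+1,\lambda}$-domain with $j\in\{0,1\}$, let $\kappa\in(0,j+1+\lambda)$ be a non-integer and put $\ell:=\lfloor\kappa\rfloor$. Let $v$ be harmonic on $U:=\OO\times\RR$, of class $W^{1,2}$ on bounded subsets, and assume that it satisfies the Dirichlet or Neumann condition weakly on $\partial U$. Then $v$ is of class $C^\kappa$ up to the boundary, and for $z\in U$ and $0<r\leq1$,
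\begin{equation}\label{eq:Schauder}
\sum_{|\alpha|\leq\ell}r^{|\alpha|}\sup_{U\cap B(z,r)}|\partial^\alpha v|+r^\kappa\sum_{|\alpha|=\ell}[\partial^\alpha v]_{\kappa-\ell,\,U\cap B(z,r)}\lesssim r^{-\frac{d+1}2}\|v\|_{L^2(U\cap B(z,2r))}.
\end{equation}
To see this, dilate by $1/r$ and cover the unit ball by a bounded number of small balls. On interior balls use the interior estimates for harmonic functions. On the others, flatten the boundary by subtracting the graph function $h$ and apply Proposition \ref{prop:Schauder}. The entries of $M$ are polynomials in $\nabla h$, and the dilation does not increase the modulus of continuity or the H\"older norms of $\nabla h$.

\section{Weighted Sobolev spaces and traces}\label{sec:spaces}

The space $W^{m,p}(\OO,w_\beta;X)$ consists of the $X$-valued distributions on $\OO$ whose derivatives of order at most $m$ lie in $L^p(\OO,w_\beta\dd x;X)$. From now on we work in the following setting, which covers Theorems \ref{thm:Dir} and \ref{thm:Neu}.

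\begin{assumption}\label{ass}
Let $p\in(1,\infty)$, $k\in\NN_0$, $\lambda\in[0,1]$ and $s:=\frac{\gamma+1}p$. Let $X$ be a UMD space and $\OO$ a bounded $C^{j+1,\lambda}$-domain. Assume that either
\begin{enumerate}[(i)]
\item $\BC=\Dir$, $j=0$ and $1-\lambda<s<2$, or
\item $\BC=\Neu$, $j\in\{0,1\}$ and $1-\lambda<s<1$.
\end{enumerate}
\end{assumption}

If the assumption holds for some $k$ and $j$, then it also holds with $k=j=0$. We fix auxiliary exponents $\theta\neq1$ and $a$ with
\begin{equation}\label{eq:exponents}
1-\lambda<\theta<s<1+a,\qquad a\in(0,1)\ \text{ if }\BC=\Dir,\qquad a=0\ \text{ if }\BC=\Neu .
\end{equation}

\subsection{Boundary conditions}
Applying \eqref{eq:Hardy} repeatedly to the functions $\|\partial^\alpha f\|_X$ gives
\begin{equation}\label{eq:embed}
W^{k+m,p}(\OO,w_{\gamma+kp};X)\hookrightarrow W^{m,p}(\OO,w_\gamma;X),\qquad m\in\NN_0 .
\end{equation}
If $\beta<p-1$, then $L^p(\OO,w_\beta)\hookrightarrow L^q(\OO)$ for some $q\in(1,2)$, by H\"older's inequality and \eqref{eq:volume}. Hence $W^{2,p}(\OO,w_\gamma)\hookrightarrow W^{2,q}(\OO)$ in the Neumann case. In the Dirichlet case, choose $\beta\in(-1,p-1)$ with $\gamma\leq\beta+p$. Then \eqref{eq:Hardy} gives $W^{2,p}(\OO,w_\gamma)\hookrightarrow W^{1,p}(\OO,w_\beta)\hookrightarrow W^{1,q}(\OO)$.

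We can therefore impose boundary conditions with the usual trace on $W^{1,q}(\OO)$. With $\nu$ the unit normal, let $W^{k+j+2,p}_\BC(\OO,w_{\gamma+kp};X)$ be the closed subspace of those $u\in W^{k+j+2,p}(\OO,w_{\gamma+kp};X)$ which satisfy, for all $b'\in X'$,
\[
\Tr\langle u,b'\rangle=0\quad\text{if }\BC=\Dir,\qquad\qquad\nu\cdot\Tr\nabla\langle u,b'\rangle=0\quad\text{if }\BC=\Neu .
\]
In \cite{LLRV25} the spaces with boundary conditions are first introduced as closures of test functions. Proposition \ref{prop:density} shows that this gives the same spaces. We abbreviate
\begin{align*}
Y&:=W^{k+j,p}(\OO,w_{\gamma+kp};X),& Z&:=W^{k+j+2,p}_\BC(\OO,w_{\gamma+kp};X),\\
Y_0&:=L^p(\OO,w_\gamma;X),& Z_0&:=W^{2,p}_\BC(\OO,w_\gamma;X).
\end{align*}
Then $Y\hookrightarrow Y_0$, the space $Y$ is reflexive, and $\EE:=(L^2(\OO)\cap L^p(\OO,w_\gamma))\otimes X$ is dense in $Y_0$. Since $s<1+a$, H\"older's inequality and \eqref{eq:volume} give
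\begin{equation}\label{eq:L1}
Y_0\hookrightarrow L^1(\OO,w_a;X).
\end{equation}

\subsection{An averaging operator}
For measurable $g\geq0$ and $x\in\OO$ define
\[
\MM_ng(x):=\Big(\frac{r_n}{\delta(x)}\Big)^{\theta}r_n^{-d}\int_{\OO\cap B(x,Lr_n)}\Big(\frac{\delta(y)}{r_n}\Big)^ag(y)\dd y,\qquad
\MM g(x):=\sum_{\substack{n\geq0\\ Lr_n\geq\delta(x)}}\MM_ng(x).
\]
The two inequalities $\theta<s<1+a$ are exactly what is needed in the next lemma.

\begin{lemma}\label{lem:Schur}
The operator $\MM$ is bounded on $L^p(\OO,w_\gamma)$.
\end{lemma}

\begin{proof}
Since $a-s>-1$ and $\theta<s$, estimate \eqref{eq:volume} gives
\[
\MM(\delta^{-s})(x)\lesssim\delta(x)^{-\theta}\sum_{Lr_n\geq\delta(x)}r_n^{\theta-s}\lesssim\delta(x)^{-s}.
\]
If $\delta(x)\leq Lr_n$ and $|x-y|<Lr_n$, then $\delta(y)\leq2Lr_n$. So Fubini's theorem and \eqref{eq:volume} with $\beta=s-1-\theta>-1$ give
\[
\int_\OO\MM g\,\delta^{s-1}\dd x\lesssim\int_\OO g(y)\,\delta(y)^a\sum_{2Lr_n\geq\delta(y)}r_n^{s-1-a}\dd y\lesssim\int_\OO g\,\delta^{s-1}\dd y,
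\]
where we used $s<1+a$. Thus $g\mapsto\delta^s\MM(\delta^{-s}g)$ is bounded on $L^\infty$ and on $L^1$ with respect to the measure $\delta^{-1}\dd x$. By interpolation it is bounded on $L^p(\OO,\delta^{-1}\dd x)$. This is the assertion, because $sp-1=\gamma$.
\end{proof}

\section{Kernel estimates}\label{sec:kernels}

Let $A$ be the self-adjoint operator on $L^2(\OO)$ associated with the form $\int_\OO\nabla u\cdot\overline{\nabla v}\dd x$ on $W^{1,2}_0(\OO)$ if $\BC=\Dir$, and on $W^{1,2}(\OO)$ if $\BC=\Neu$. Choose an orthonormal basis of real eigenfunctions,
\[
Ae_i=\xi_i^2e_i,\qquad0\leq\xi_1\leq\xi_2\leq\dots\to\infty .
\]
In the Dirichlet case $\xi_1>0$. In the Neumann case $e_1$ is constant and $\xi_1=0<\xi_2$. Throughout this section, $\kappa$ is any non-integer in $(0,j+1+\lambda)$.

\subsection{Sums of eigenfunctions}

\begin{lemma}\label{lem:eigen}
Each $e_i$ belongs to $C^\infty(\OO)\cap C^\kappa(\overline\OO)$. For $\alpha\in\NN_0^d$, $x\in\OO$ and $0<r\leq1$ we have
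\begin{align}
\Big(\sum_{r\xi_i\leq1}|\partial^\alpha e_i(x)|^2\Big)^{\frac12}&\lesssim r^{-\frac d2-|\alpha|}\Big(1+\frac r{\delta(x)}\Big)^{(|\alpha|-\kappa)_+},\label{eq:eigen1}\\
\Big(\sum_{r\xi_i\leq1}|e_i(x)|^2\Big)^{\frac12}&\lesssim r^{-\frac d2}\Big(\frac{\delta(x)}r\Big)^a.\label{eq:eigen2}
\end{align}
\end{lemma}

\begin{proof}
Let $\sum_i|c_i|^2\leq1$ and consider the finite sum
\[
v(y,t):=\sum_{r\xi_i\leq1}c_i\,e_i(y)\cosh(\xi_it),\qquad(y,t)\in U=\OO\times\RR .
\]
It is harmonic and satisfies the boundary condition weakly, which proves the first assertion. By orthonormality, $\|v(\cdot,t)\|_{L^2(\OO)}\leq\cosh2$ for $|t|\leq2r$. Hence for $z=(x,0)$ the right-hand side of \eqref{eq:Schauder} is $\lesssim r^{-d/2}$. By duality in $\ell^2$, it suffices to bound $|\partial_y^\alpha v(z)|$ and $|v(z)|$ by the right-hand sides of \eqref{eq:eigen1} and \eqref{eq:eigen2}.

For $|\alpha|\leq\ell=\lfloor\kappa\rfloor$ the first bound is contained in \eqref{eq:Schauder}. For $|\alpha|>\ell$, choose $\alpha'\leq\alpha$ with $|\alpha'|=\ell$ and put $\tau:=\min\{r,\delta(x)\}$. By \eqref{eq:Schauder}, the harmonic function $\partial^{\alpha'}v-\partial^{\alpha'}v(z)$ is $\lesssim\tau^{\kappa-\ell}r^{-\kappa-d/2}$ on $B(z,\tau)$. The interior derivative estimates give
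\[
|\partial^\alpha v(z)|\lesssim\tau^{\kappa-|\alpha|}r^{-\kappa-\frac d2}=r^{-\frac d2-|\alpha|}(r/\tau)^{|\alpha|-\kappa},
\]
which proves \eqref{eq:eigen1}.

If $a=0$ or $\delta(x)\geq r$, then \eqref{eq:eigen2} follows from \eqref{eq:eigen1}. Otherwise $v$ vanishes at a boundary point at distance $\delta(x)<r$ from $z$, and we apply \eqref{eq:Schauder} with $\kappa=a$.
\end{proof}

\subsection{Finite speed of propagation}

\begin{lemma}\label{lem:kernel}
Let $G\in\mathcal S(\RR)$ be even and $0<r\leq1$. Then $G(r\sqrt A)$ has a kernel $K$ which is smooth in $x\in\OO$ and satisfies, for $\alpha\in\NN_0^d$,
\begin{equation}\label{eq:kernel}
|\partial_x^\alpha K(x,y)|\lesssim r^{-d-|\alpha|}\Big(1+\frac r{\delta(x)}\Big)^{(|\alpha|-\kappa)_+}\Big(\frac{\delta(y)}r\Big)^a,\qquad x,y\in\OO .
\end{equation}
The constant depends on $G$ only through finitely many Schwartz seminorms. If in addition $\supp\widehat G\subseteq[-1,1]$, then
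\begin{enumerate}[(i)]
\item\label{it:support} $K(x,y)=0$ for $|x-y|>r$;
\item\label{it:free} $K(x,y)=K^0(x-y)$ for $\delta(x)>r$, where $K^0\in\mathcal S(\RR^d)$ has Fourier transform $G(r|\cdot|)$ and support in $\overline{B(0,r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: proof of \eqref{eq:kernel}.} We split the series
\[
\partial_x^\alpha K(x,y)=\sum_iG(r\xi_i)\,\partial^\alpha e_i(x)\,e_i(y)
\]
into the blocks $r\xi_i\leq1$ and $2^{l-1}<r\xi_i\leq2^l$, $l\geq1$. On the $l$-th block $|G(r\xi_i)|\lesssim2^{-lN}$ for every $N$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:eigen} with $r$ replaced by $2^{-l}r$, this block contributes at most a constant times $2^{l(d+|\alpha|+a-N)}$ times the right-hand side of \eqref{eq:kernel}. For large $N$ we can sum over $l$. The convergence is uniform for $y\in\OO$ and $x$ in compact subsets, which justifies the termwise differentiation.

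\textit{Step 2: proof of \ref{it:support} and \ref{it:free}.} Since $G$ is even,
\begin{equation}\label{eq:cos}
G(r\xi)=\frac1\pi\int_0^1\widehat G(t)\cos(rt\xi)\dd t .
\end{equation}
Fix $x\in\OO$ and $f\in\Cc^\infty(\OO)$, and note that $f$ lies in the domain of every power of $A$. We consider two solutions of the wave equation in $\OO$ whose Cauchy data vanish on $\OO\cap B(x,R)$ for some $R>r$.
\begin{itemize}
\item For \ref{it:support}, assume that $f=0$ on $B(x,R)$ and let $u(t):=\cos(t\sqrt A)f$.
\item For \ref{it:free}, let $R:=\delta(x)$ and $u(t):=\cos(t\sqrt A)f-\cos(t\sqrt{-\Delta_{\RR^d}})f$.
\end{itemize}
For $t\geq0$ put $\eta(t,y):=(R-t-|y-x|)_+^2$. In the first case $\eta\,\partial_tu$ lies in the form domain of $A$, and in the second it lies in $W^{1,2}_0(\OO)$. So we may test the equation with it. Since $|\nabla\eta|=-\partial_t\eta$, we find
\[
\frac{\mathrm d}{\mathrm dt}\int_\OO\eta\,\big(|\partial_tu|^2+|\nabla u|^2\big)
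=\int_\OO\partial_t\eta\,\big(|\partial_tu|^2+|\nabla u|^2\big)-2\operatorname{Re}\int_\OO\overline{\partial_tu}\,\nabla\eta\cdot\nabla u\leq0 .
\]
Hence $u(t)=0$ on $\OO\cap B(x,R-t)$. By \eqref{eq:cos} and continuity, $G(r\sqrt A)f(x)$ equals $0$ in the first case and $K^0*f(x)$ in the second. Varying $f$ gives the two formulas for $K$. Since $\cos(t|\xi|)$ is a smooth function of $\xi\in\RR^d$, formula \eqref{eq:cos} also shows that $G(r|\cdot|)$ is smooth, so $K^0\in\mathcal S(\RR^d)$. The support of $K^0$ is obtained from the first case with $\RR^d$ in place of $\OO$.
\end{proof}

\subsection{Decomposition of symbols}
A dyadic decomposition in $\xi$, followed by one in the dual variable, splits a symbol into pieces to which Lemma \ref{lem:kernel} applies.

\begin{lemma}\label{lem:decomp}
For $F\in S^{-2}$ there are even functions $G_n\in\mathcal S(\RR)$ such that
\[
F(\xi)=\sum_{n\geq0}r_n^2\,G_n(r_n\xi)\quad\text{uniformly on }\RR,\qquad\supp\widehat G_n\subseteq[-1,1]\quad\text{for }n\geq1 .
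\]
Each Schwartz seminorm of $G_n$ is at most $C\|F\|_{-2,N}$, with $C$ and $N$ independent of $n$ and $F$.
\end{lemma}

\begin{proof}
Fix an even $\phi\in\Cc^\infty((-1,1))$ with $\phi=1$ on $[-\frac12,\frac12]$ and let $\psi:=\phi-\phi(2\,\cdot)$. The functions $F_0:=\phi F$ and $F_l:=4^l\psi F(2^l\cdot)$, $l\geq1$, are bounded in $\mathcal S(\RR)$, and $F=\sum_lr_l^2F_l(r_l\,\cdot)$. Therefore
\[
\widehat F(t)=\sum_{l\geq0}r_l\widehat F_l(t/r_l).
\]
For $l\geq1$ we multiply the $l$-th term by
\[
1=\big(1-\phi(2t)\big)+\sum_{n=1}^{l-1}\psi(t/r_n)+\phi(t/r_l).
\]
The resulting double series converges absolutely in $L^1(\RR)$. Collecting the terms of each scale gives $\widehat F(t)=\sum_nr_n\widehat G_n(t/r_n)$, where
\[
\widehat G_0:=\widehat F_0+\big(1-\phi(2\,\cdot)\big)Q_0,\qquad\widehat G_n:=\phi\widehat F_n+\psi Q_n\quad(n\geq1),\qquad Q_n(t):=\sum_{l\geq1}r_l\widehat F_{n+l}(t/r_l).
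\]
The functions $1-\phi(2\,\cdot)$ and $\psi$ vanish for $|t|\leq\frac14$. On $|t|\geq\frac14$, the function $Q_n$ and all its derivatives decay rapidly, uniformly in $n$. This gives the bounds on $G_n$.
\end{proof}

\section{Spectral multipliers on weighted Sobolev spaces}\label{sec:mult}

For a bounded function $F$, the operator $F(\sqrt A)$ given by the spectral theorem acts on $\EE$ through the first tensor factor. The following theorem is the central estimate of this paper.

\begin{theorem}\label{thm:mult}
Suppose that Assumption \ref{ass} holds. There are $N\in\NN_0$ and $C>0$ such that, for every $F\in S^{-2}$, the operator $F(\sqrt A)$ extends from $\EE$ to a bounded operator $Y_0\to Z_0$. The extension maps $Y$ into $Z$, and
\[
\|F(\sqrt A)f\|_Z\leq C\|F\|_{-2,N}\|f\|_Y,\qquad f\in Y .
\]
\end{theorem}

\begin{proof}
Take $G_n$ from Lemma \ref{lem:decomp}. Only finitely many of their seminorms will be used, so we may normalise $\|F\|_{-2,N}\leq1$ for a large $N$. We apply Lemma \ref{lem:kernel} to $G_n$ with $r=r_n$ and
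\[
\kappa:=j+2-\theta,
\]
which is admissible by \eqref{eq:exponents}. Denote the kernels by $K_n$ and, for $n\geq1$, by $K_n^0$. Then $K_n(x,y)=0$ for $|x-y|>r_n$. For $n=0$ this holds because $\operatorname{diam}\OO\leq1$. By \eqref{eq:kernel} and \eqref{eq:L1}, for $f\in Y_0$ the function
\[
T_nf(x):=r_n^2\int_\OO K_n(x,y)f(y)\dd y
\]
is well defined and smooth in $\OO$. We cover $\OO$ by the layers $\OO_m$, $m\geq1$, where
\[
\OO_m:=\{x\in\OO:r_{m+1}<\delta(x)<r_{m-1}\},\qquad\OO_m^*:=\{x\in\OO:r_{m+2}<\delta(x)<r_{m-2}\}.
\]
The sets $\OO_m^*$ have bounded overlap, and $\delta\eqsim r_m$ on $\OO_m^*$. Fix $f\in Y$ and $|\alpha|\leq k+j+2$.

\textit{Step 1: the scales $n\geq m+3$ on $\OO_m$.} Let $\Gamma_m:=\sum_{n\geq m+3}r_n^2K_n^0$. The series converges in $L^1(\RR^d)$, and $\OO_m-\supp\Gamma_m\subseteq\OO_m^*$. By Lemma \ref{lem:kernel}\ref{it:free}, the series $\sum_{n\geq m+3}T_nf$ converges in $L^p(\OO_m;X)$ to $\Gamma_m*(\one_{\OO_m^*}f)$. Write $\alpha=\alpha'+\alpha''$ with $|\alpha'|\leq2$ and $|\alpha''|\leq k+j$. Then
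\[
\partial^\alpha\sum_{n\geq m+3}T_nf=\partial^{\alpha'}\Big(\Gamma_m*\big(\one_{\OO_m^*}\partial^{\alpha''}f\big)\Big)\qquad\text{on }\OO_m .
\]
The operator $\partial^{\alpha'}(\Gamma_m*\,\cdot\,)$ has the symbol
\[
\sum_{n\geq m+3}r_n^{2-|\alpha'|}g_n(r_n\xi),\qquad g_n(\xi):=(\ii\xi)^{\alpha'}G_n(|\xi|),
\]
and the $g_n$ are bounded in $\mathcal S(\RR^d)$. We claim that \eqref{eq:Mikhlin} is bounded for this symbol, uniformly in $m$. For $|\alpha'|\leq1$ this follows from $\sum_nr_n<\infty$. For $|\alpha'|=2$ we have $g_n(0)=0$, so at the point $\xi$ the $n$-th term contributes at most a constant times $\min\{r_n|\xi|,(r_n|\xi|)^{-1}\}$, and the sum over $n$ is bounded.

Mikhlin's theorem therefore gives
\[
\Big\|\partial^\alpha\sum_{n\geq m+3}T_nf\Big\|_{L^p(\OO_m;X)}\lesssim\|\partial^{\alpha''}f\|_{L^p(\OO_m^*;X)} .
\]
We take $p$-th powers, multiply by $r_m^{\gamma+kp}$ and sum over $m$ to obtain
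\begin{equation}\label{eq:near}
\sum_{m\geq1}\Big\|\partial^\alpha\sum_{n\geq m+3}T_nf\Big\|^p_{L^p(\OO_m,w_{\gamma+kp};X)}\lesssim\|f\|_Y^p .
\end{equation}

\textit{Step 2: the scales $n\leq m+2$ on $\OO_m$.} Let $x\in\OO_m$ and $n\leq m+2$, so that $\delta(x)\leq8r_n\leq Lr_n$. Put $g:=\|f\|_X$ if $j=0$, and $g:=\|f\|_X+\sum_{l=1}^d\|\partial_lf\|_X$ if $j=1$. We claim that
\begin{equation}\label{eq:pointwise}
\delta(x)^k\|\partial^\alpha T_nf(x)\|_X\lesssim\MM_ng(x).
\end{equation}
By applying norm-one functionals, we may assume that $X=\CC$. Since $(|\alpha|-\kappa)_+\leq k+\theta$, estimate \eqref{eq:kernel} gives
\begin{equation}\label{eq:far0}
|\partial^\alpha T_nf(x)|\lesssim r_n^{2-|\alpha|}\Big(\frac{r_n}{\delta(x)}\Big)^{k+\theta}r_n^{-d}\int_{\OO\cap B(x,r_n)}\Big(\frac{\delta(y)}{r_n}\Big)^a|f(y)|\dd y .
\end{equation}
If $j=0$ or $\alpha=0$, then $r_n^{2-|\alpha|}\leq r_n^{-k}$ and \eqref{eq:pointwise} follows.

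If $j=1$ and $\alpha\neq0$, we are in the Neumann case. Then $a=0$, $f\in W^{1,1}(\OO)$, and $T_n$ maps constants to constants. So we may replace $f$ by $f-c$ on the right-hand side of \eqref{eq:far0}. Poincar\'e's inequality \eqref{eq:Poincare} provides an extra factor $r_n$, and $r_n^{3-|\alpha|}\leq r_n^{-k}$. This proves \eqref{eq:pointwise}.

Summing over $n$ and using Lemma \ref{lem:Schur} and \eqref{eq:embed}, we obtain
\begin{equation}\label{eq:far}
\sum_{m\geq1}\Big\|\partial^\alpha\sum_{n\leq m+2}T_nf\Big\|^p_{L^p(\OO_m,w_{\gamma+kp};X)}\lesssim\|\MM g\|^p_{L^p(\OO,w_\gamma)}\lesssim\|f\|_Y^p .
\end{equation}

\textit{Step 3: conclusion.} By Step 1, the series $Tf:=\sum_nT_nf$ converges in $L^p_{\rm loc}(\OO;X)$ for every $f\in Y_0$. By \eqref{eq:near} and \eqref{eq:far}, $T$ is bounded from $Y$ to $W^{k+j+2,p}(\OO,w_{\gamma+kp};X)$. Taking $k=j=0$, we see that it is also bounded from $Y_0$ to $W^{2,p}(\OO,w_\gamma;X)$.

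For $f\in\EE$, the uniform convergence in Lemma \ref{lem:decomp} gives $Tf=F(\sqrt A)f\in D(A)\otimes X$. It remains to check the boundary condition. Let $u\in D(A)\cap W^{2,p}(\OO,w_\gamma)$. In the Dirichlet case $u\in W^{1,2}_0(\OO)$, so $\Tr u=0$. In the Neumann case $u\in W^{2,q}(\OO)$ and $\int_\OO\nabla u\cdot\nabla v=-\int_\OO v\Delta u$ for all $v\in C^\infty(\overline\OO)$, so $\nu\cdot\Tr\nabla u=0$ by Green's formula. Thus $T\EE\subseteq Z_0$. Since $\EE$ is dense in $Y_0$ and $Z_0$ is closed, $TY_0\subseteq Z_0$, and hence $TY\subseteq Z$.
\end{proof}

\begin{corollary}[Mikhlin calculus]\label{cor:mult}
For $H\in S^0$, the operator $H(\sqrt A)$ extends from $\EE$ to a bounded operator on $Y_0$. The extension leaves $Y$ invariant, and $\|H(\sqrt A)\|_{\mathcal L(Y)}\lesssim\|H\|_{0,N}$.
\end{corollary}

\begin{proof}
The function $F(\xi):=H(\xi)/(1+\xi^2)$ satisfies $\|F\|_{-2,N}\lesssim\|H\|_{0,N}$, and $H(\sqrt A)=(1-\Delta)F(\sqrt A)$ on $\EE$.
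\end{proof}

From now on, $F(\sqrt A)$ and $H(\sqrt A)$ denote these extensions. They map $\EE$ into itself. Algebraic identities between them hold on $\EE$ by the spectral theorem, hence on $Y_0$ by density, and hence on $Y$.

\section{Functional calculus for the Laplacian on bounded domains}\label{sec:calc}

Let $\Delta_\BC$ be the Laplacian on $Y$ with domain $Z$. In the Neumann case, $Y\subseteq L^1(\OO;X)$ is the direct sum of the constants and the functions of mean zero. The operator $\Delta_\Neu$ annihilates the first summand and, by Green's formula, has its range in the second. So the operator induced on the space modulo constants is similar to the part of $\Delta_\Neu$ in the functions of mean zero. We call this the \emph{mean-zero case}. We put $I:=\{2,3,\dots\}$ in the mean-zero case and $I:=\{1,2,\dots\}$ otherwise, and
\[
\Lambda:=\{\xi_i^2:i\in I\},\qquad\widetilde\mu:=\min\Lambda .
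\]
Since $\widetilde\mu>0$ in the Dirichlet case and in the mean-zero case, the following result contains Theorems \ref{thm:Dir} and \ref{thm:Neu}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds. Then the spectrum of $-\Delta_\BC$ equals $\Lambda$. For every $\mu>-\widetilde\mu$, the operator $\mu-\Delta_\BC$ has a bounded $\Hinf$-calculus of angle zero.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:main}}
In the mean-zero case we replace $Y$, $Z$, $Y_0$, $Z_0$ and $\EE$ by their subspaces of functions of mean zero. These are preserved by the operators of Section \ref{sec:mult}, and $\EE$ remains dense in $Y_0$. In all cases, $F(\sqrt A)$ then depends only on the values $F(\xi_i)$ with $i\in I$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: injectivity.} Let $z\in\CC\setminus\Lambda$ and let $u\in Z$ satisfy $zu+\Delta u=0$. To show that $u=0$ we may assume that $X=\CC$. Let $V_q$ denote $W^{1,q}_0(\OO)$ in the Dirichlet case and $W^{1,q}(\OO)$ in the Neumann case. By Section \ref{sec:spaces}, $u\in V_q$ for some $q\in(1,2)$. By Lemma \ref{lem:eigen}, $|\nabla e_i|\lesssim\delta^{-\varepsilon}$ for each $i$ and each $\varepsilon>0$, so $e_i\in V_{q'}$ with $q'=q/(q-1)$. The identities
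\[
\int_\OO\nabla u\cdot\nabla v=z\int_\OO uv,\qquad\int_\OO\nabla e_i\cdot\nabla v=\xi_i^2\int_\OO e_iv
\]
hold for $v\in\Cc^\infty(\OO)$ in the Dirichlet case and for $v\in C^\infty(\overline\OO)$ in the Neumann case. By density, the first holds for $v=e_i$ and the second for $v=u$. Hence $\int_\OO ue_i=0$ for $i\in I$. In the mean-zero case this also holds for $i=1$.

A function $v\in\Cc^\infty(\OO)$ lies in the domain of every power of $A$. By \eqref{eq:eigen1} and the Cauchy--Schwarz inequality on dyadic blocks, its eigenfunction expansion converges uniformly. Thus $\int_\OO uv=0$ for all such $v$, and $u=0$.

\textit{Step 2: the spectrum.} For $z\notin\Lambda$, choose $F_z\in S^{-2}$ with $F_z(\xi_i)=(z-\xi_i^2)^{-1}$ for $i\in I$. It suffices to cut off $(z-\xi^2)^{-1}$ near its real poles, if there are any. Then $(z+\Delta)F_z(\sqrt A)f=f$ for $f\in\EE$, and hence for $f\in Y_0$. By Theorem \ref{thm:mult} and Step 1, $z+\Delta\colon Z\to Y$ is an isomorphism and
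\begin{equation}\label{eq:resolvent}
R(z,-\Delta_\BC)=F_z(\sqrt A).
\end{equation}
Conversely, let $i\in I$ and $b\in X$. Lemma \ref{lem:eigen} with $\kappa\in(j,j+1)$ gives $|\partial^\alpha e_i|\lesssim\delta^{-k}$ for $|\alpha|\leq k+j$, so $e_i\otimes b\in Y$. This function is a multiple of $F_{-1}(\sqrt A)(e_i\otimes b)$, so it lies in $Z$. Hence $\xi_i^2$ is an eigenvalue of $-\Delta_\BC$.

\textit{Step 3: the calculus.} Let $\mu>-\widetilde\mu$ and $B:=\mu-\Delta_\BC$, which is invertible by Step 2. Choose an even $\chi\in C^\infty(\RR)$ which equals $1$ on $\{\xi^2\geq\widetilde\mu\}$ and is supported in $\{\mu+\xi^2>0\}$. For $\omega\in(0,\frac\pi2)$ and $\varphi\in\Hinf(\Sigma_\omega)$ put
\[
H_\varphi(\xi):=\chi(\xi)\,\varphi(\mu+\xi^2).
\]
Cauchy's estimates give $|\varphi^{(n)}(t)|\lesssim t^{-n}\|\varphi\|_{\Hinf(\Sigma_\omega)}$ for $t>0$, and $\mu+\xi^2\eqsim1+\xi^2$ on $\supp\chi$. Hence $\|H_\varphi\|_{0,N}\lesssim\|\varphi\|_{\Hinf(\Sigma_\omega)}$, and Corollary \ref{cor:mult} yields
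\begin{equation}\label{eq:calc}
\|H_\varphi(\sqrt A)\|_{\mathcal L(Y)}\leq C_{\omega,\mu}\|\varphi\|_{\Hinf(\Sigma_\omega)} .
\end{equation}
For $z\notin\overline{\Sigma_{2\omega}}$, the function $\varphi(\zeta):=z/(z-\zeta)$ is bounded by $1/\sin\omega$ on $\Sigma_\omega$, and $H_\varphi(\sqrt A)=zR(z,B)$ by \eqref{eq:resolvent}. Since $\omega$ is arbitrary and $Y$ is reflexive, $B$ is sectorial of angle zero. The same applies with $k=j=0$, that is, on $Y_0$.

Finally, let $\varphi\in H^1(\Sigma_\omega)\cap\Hinf(\Sigma_\omega)$. By \eqref{eq:resolvent}, the integral \eqref{eq:Dunford} on $Y$ is the restriction of the one on $Y_0$. On $\EE$, the latter agrees with the integral for $\mu+A$ in $L^2(\OO)$, which equals $H_\varphi(\sqrt A)$ by Cauchy's formula. Therefore $\varphi(B)=H_\varphi(\sqrt A)$, and \eqref{eq:calc} completes the proof.
\end{proof}

\subsection{Density of test functions}
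To conclude, we check that $Z$ coincides with the closure of test functions used in \cite[Section 3]{LLRV25}. Here $Y$ and $Z$ are again the full spaces. Let $\mathcal T$ be the set of $u\in C^\infty(\OO;X)\cap W^{k+j+2,p}(\OO,w_{\gamma+kp};X)$ such that $u\in C(\overline\OO;X)$ and $u|_{\partial\OO}=0$ in the Dirichlet case, or $u\in C^1(\overline\OO;X)$ and $\partial_\nu u|_{\partial\OO}=0$ in the Neumann case.

\begin{proposition}\label{prop:density}
The space $Z$ is the closure of $\mathcal T$ in $W^{k+j+2,p}(\OO,w_{\gamma+kp};X)$.
\end{proposition}

\begin{proof}
The trace of a continuous function is its restriction to the boundary, so $\mathcal T\subseteq Z$. By Lemma \ref{lem:eigen} and Step 2 above, $\mathcal T$ contains every $e_i\otimes b$. Let $P_R:=\phi(\sqrt A/R)$ for $R\geq1$, with $\phi$ as in the proof of Lemma \ref{lem:decomp}. Its range consists of finite sums of functions $e_i\otimes b$, so it lies in $\mathcal T$. Corollary \ref{cor:mult} gives
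\[
\|P_R\|_{\mathcal L(Y)}\lesssim1,\qquad\|(1-P_R)(1-\Delta_\BC)^{-1}\|_{\mathcal L(Y)}\lesssim R^{-2}.
\]
Since $Z$ is dense in $Y$, it follows that $P_Rf\to f$ in $Y$ for all $f\in Y$. As $P_R$ commutes with the isomorphism $(1-\Delta_\BC)^{-1}\colon Y\to Z$, we obtain $P_Ru\to u$ in $Z$ for all $u\in Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag62} S. Agmon. On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems. \emph{Comm. Pure Appl. Math.}, 15:119--147, 1962.

\bibitem{CGT82} J. Cheeger, M. Gromov, and M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17:15--53, 1982.

\bibitem{CLW25} P.A. Cioica-Licht, E. Lorist, and P.T. Werner. $H^\infty$-calculus for the Dirichlet Laplacian on conical domains. arXiv:2509.09519, 2025.

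\bibitem{DOS02} X.T. Duong, E.M. Ouhabaz, and A. Sikora. Plancherel-type estimates and sharp spectral multipliers. \emph{J. Funct. Anal.}, 196:443--485, 2002.

\bibitem{DST08} R.G. Dur\'an, M. Sanmartino, and M. Toschi. Weighted a priori estimates for the Poisson equation. \emph{Indiana Univ. Math. J.}, 57:3463--3478, 2008.

\bibitem{GT01} D. Gilbarg and N.S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{HNVW16} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis. \emph{Analysis in Banach spaces. Vol. I}. Springer, 2016.

\bibitem{HNVW17} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis. \emph{Analysis in Banach spaces. Vol. II}. Springer, 2017.

\bibitem{HNVW23} T. Hyt\"onen, J. van Neerven, M. Veraar, and L. Weis. \emph{Analysis in Banach spaces. Vol. III}. Springer, 2023.

\bibitem{JL99} D. Jerison and G. Lebeau. Nodal sets of sums of eigenfunctions. In \emph{Harmonic analysis and partial differential equations}, pages 223--239. Univ. Chicago Press, 1999.

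\bibitem{KK04} K.-H. Kim and N.V. Krylov. On the Sobolev space theory of parabolic and elliptic equations in $C^1$ domains. \emph{SIAM J. Math. Anal.}, 36:618--642, 2004.

\bibitem{KN09} V. Kozlov and A. Nazarov. The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients. \emph{Math. Nachr.}, 282:1220--1241, 2009.

\bibitem{Ku85} A. Kufner. \emph{Weighted Sobolev spaces}. Wiley, 1985.

\bibitem{LLRV24} N. Lindemulder, E. Lorist, F.B. Roodenburg, and M.C. Veraar. Functional calculus on weighted Sobolev spaces for the Laplacian on the half-space. \emph{J. Funct. Anal.}, 289(8):110985, 2025.

\bibitem{LLRV25} N. Lindemulder, E. Lorist, F.B. Roodenburg, and M.C. Veraar. Functional calculus on weighted Sobolev spaces for the Laplacian on rough domains. arXiv:2507.13478, 2025.

\bibitem{LV20} N. Lindemulder and M.C. Veraar. The heat equation with rough boundary conditions and holomorphic functional calculus. \emph{J. Differential Equations}, 269:5832--5899, 2020.

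\bibitem{OP13} J. Ortega-Cerd\`a and B. Pridhnani. Carleson measures and Logvinenko--Sereda sets on compact manifolds. \emph{Forum Math.}, 25:151--172, 2013.

\bibitem{Ro26} F.B. Roodenburg. Optimal semigroup estimates and functional calculus for the Laplacian on weighted Sobolev spaces. arXiv:2608.13314, 2026.

\bibitem{Si04} A. Sikora. Riesz transform, Gaussian bounds and the method of wave equation. \emph{Math. Z.}, 247:643--662, 2004.

\bibitem{TTV24} S. Terracini, G. Tortone, and S. Vita. Higher order boundary Harnack principle via degenerate equations. \emph{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2301.00227.

\bibitem{Tr87} G.M. Troianiello. \emph{Elliptic differential equations and obstacle problems}. Plenum Press, 1987.

\end{thebibliography}

\end{document}
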